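\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathsf{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of the optimal rate for testing\\ high dimensional covariance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai and Ma proved that $\sqrt{p/n}$ is the minimax separation rate, in Frobenius norm, for testing whether a Gaussian covariance matrix is the identity when $p/n$ is bounded. They also found the exact limiting worst-case power of a test based on a $U$-statistic. This paper gives a short, self-contained proof of both statements. The lower bound uses a prior whose likelihood ratio factorizes over the coordinates, and reduces to one bivariate normal integral. It holds for all $n\ge1$ and $p\ge2$, so the restriction on $p/n$ is removed. The upper bound follows from one integration by parts under the null and one variance bound that covers all alternatives.
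\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that $X_1,\dots,X_n$ are independent draws from $N_p(0,\Sigma)$, and that we wish to test
\begin{equation}\label{eq:problem}
H_0:\Sigma=I\qquad\text{against}\qquad
H_1:\Sigma\in\Theta(b)=\bigl\{\Sigma:\|\Sigma-I\|_F\ge b\sqrt{p/n}\bigr\}.
\end{equation}
In asymptotic statements, $p=p_n\to\infty$ as $n\to\infty$. The main result of Cai and Ma \cite{CM} has two halves. If $p/n$ is bounded and $b$ is small, no level $\alpha$ test has worst-case power much above $\alpha$ (their Theorem~1). For any behavior of $p/n$, a variant of the test of Chen \emph{et al.} \cite{CZZ} has worst-case power tending to $1-\Phi(z_{1-\alpha}-b^2/2)$ (their Theorem~4). Here $\Phi$ is the standard normal distribution function and $z_{1-\alpha}=\Phi^{-1}(1-\alpha)$.

Earlier arguments can be grouped by the step that they address.
\begin{itemize}
\item \emph{The lower bound.} Cai and Ma bound the chi-square divergence of a mixture of rank one perturbations. The shortest version of this argument that we know combines a determinant formula for two Gaussian likelihood ratios with an exponential moment bound for the overlap of two random directions; see \cite{BR,CMW}. It needs $p/n$ to be bounded, as does the related bound of Ramdas \emph{et al.} \cite{RISW}. Diakonikolas and Kane \cite{DK} use the determinant formula with a truncated Gaussian matrix prior for a robust version of the problem. Recently, Hansen \emph{et al.} \cite{HPT} found the exact power envelope for a Gaussian matrix prior when $p/n\to c\in(0,\infty)$.

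\item \emph{The normal limit.} In \cite{CM}, a Berry--Esseen bound under the alternative is derived from the martingale theorem of Heyde and Brown \cite{HB}, after moment calculations involving traces up to $\tr(\Sigma^8)$. Under the null, one can instead quote Hall's theorem on degenerate $U$-statistics \cite{Hall}, which itself rests on the martingale central limit theorem.

\item \emph{The power.} Cai and Ma treat near and distant alternatives by separate estimates. Han \emph{et al.} \cite{HJS} showed that power formulas for covariance tests can be obtained, uniformly in $\Sigma$, by coupling the alternative to the null. They control the coupling by the Poincar\'e inequality and obtain the null limit from the second order Poincar\'e inequality \cite{Chat}. Their work is the closest to our upper bound.
\end{itemize}

The present paper proves both halves in full, with two simplifications. First, we let each coordinate in the second half of the vector be weakly correlated with an independently chosen coordinate in the first half. The likelihood ratio of this mixture is a product, and $\log x\le x-1$ bounds its Kullback--Leibler divergence in one line. No overlap, exponential moment or truncation appears, and $p/n$ plays no role. Second, we prove the null limit by a single integration by parts. The random variance that this produces can be written in terms of the same $U$-statistic on $n-1$ observations, so its concentration follows from the variance of that statistic. The passage to the alternative then uses the coupling of \cite{HJS}, with a direct second moment calculation. The only outside tools are the inequality of Pinsker and the theorems of L\'evy and Slutsky.

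Sections~\ref{sec:lower} and~\ref{sec:upper} state the lower and upper bounds and explain the ideas. Section~\ref{sec:disc} discusses their scope, and Section~\ref{sec:proofs} contains the complete proofs.

\section{Lower bound}\label{sec:lower}

We first fix notation. A test $\phi$ is a measurable function of the sample with values in $[0,1]$, and $\E_\Sigma\phi$ is its probability of rejection under $\Sigma$. For symmetric matrices, $\ip AB=\tr(AB)$ and $\|A\|_F^2=\ip AA$. We write $|x|$ for the Euclidean norm of a vector and $\|\zeta\|_2=(\E\zeta^2)^{1/2}$ for a real random variable. The letter $C$ denotes an absolute constant that may change from line to line.

\begin{theorem}[Lower bound]\label{thm:lower}
For all $n\ge1$, $p\ge2$ and $0<b<1$, every test $\phi$ satisfies
\begin{equation}\label{eq:lower}
\inf_{\Sigma\in\Theta(b)}\E_\Sigma\phi\le\E_I\phi+\frac{b}{\sqrt{1-b^2}}.
\end{equation}
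In particular, if $0<\alpha<\beta<1$ and $b=(\beta-\alpha)/2$, then for any sequence of level $\alpha$ tests,
\[
\limsup_{n\to\infty}\inf_{\Sigma\in\Theta(b)}\E_\Sigma\phi\le\alpha+\frac{\beta-\alpha}{\sqrt3}<\beta.
\]
\end{theorem}

The alternatives used in the proof are as follows. Let $m=\lfloor p/2\rfloor$ and $\rho=b/\sqrt n$, and let $e_1,\dots,e_p$ be independent standard normal variables. For a map $f:\{m+1,\dots,p\}\to\{1,\dots,m\}$, let $\Sigma_f$ be the covariance matrix of the vector $x$ given by
\begin{equation}\label{eq:prior}
x_k=e_k\quad(k\le m),\qquad x_l=\rho\,e_{f(l)}+\sqrt{1-\rho^2}\,e_l\quad(l>m).
\end{equation}
We mix uniformly over all maps $f$. There are about $p/2$ correlated pairs $(f(l),l)$. Each would contribute about $b^2$ to our bound on the divergence if it were known, but hiding $f(l)$ among $m$ candidates divides that contribution by $m$. The total is of order $b^2$.

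\begin{remark}
(a) Every $\Sigma_f$ has unit diagonal, so the theorem also holds when the alternatives are restricted to correlation matrices.

(b) The gain of the factor $1/m$ is the standard soft covering calculation from information theory \cite{Wyner,HK}. The model \eqref{eq:prior} resembles the correlated databases of K and Nazer \cite{KN}, in which $f$ is a hidden permutation. Allowing arbitrary maps makes the values $f(l)$ independent, and this is why the likelihood ratio factorizes.
\end{remark}

\section{Upper bound}\label{sec:upper}

We recall the test in Section~\ref{sec:stat}, approximate its statistic in Section~\ref{sec:approx}, and state its power in Section~\ref{sec:power}. From now on $n\ge2$.

\subsection{Test statistic}\label{sec:stat}

The kernel used in \cite{CM} is $(x'y)^2-|x|^2-|y|^2+p=\ip{xx'-I}{yy'-I}$. Their statistic and test are therefore
\begin{equation}\label{eq:test}
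T_n=\frac{2}{n(n-1)}\sum_{i<j}\ip{X_iX_i'-I}{X_jX_j'-I},\qquad
\psi=\mathbf 1\{T_n>z_{1-\alpha}\sigma_n\},
\end{equation}
where
\[
\sigma_n=2\sqrt{\frac{\nu}{n(n-1)}},\qquad \nu=p(p+1).
\]
We measure the signal by $\theta(\Sigma)=\|\Sigma-I\|_F^2/\sigma_n$.

\subsection{Normal approximation}\label{sec:approx}

Let $Z_1,\dots,Z_n$ be independent $N_p(0,I)$ vectors, and put
\[
Y_i=Z_iZ_i'-I,\qquad U_k=\sum_{i<j\le k}\ip{Y_i}{Y_j},\qquad W_n=\frac{U_n}{\sqrt{n(n-1)\nu}}.
\]
Thus $W_n$ is the value of $T_n/\sigma_n$ on the null sample $Z_1,\dots,Z_n$.

\begin{proposition}\label{prop:null}
If $p\to\infty$ as $n\to\infty$, then $W_n\Rightarrow N(0,1)$.
\end{proposition}

The statement is known \cite{CZZ,CM}. We prove it by Stein's method \cite{Stein}, in the form of a differential equation for the characteristic function, as in \cite{Tik,NO}. What makes the proof short is the identity
\begin{equation}\label{eq:key}
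\|Y_1+\dots+Y_{n-1}\|_F^2=\sum_{i<n}\|Y_i\|_F^2+2U_{n-1}.
\end{equation}
The left side is the random variance that has to be controlled. On the right, the first term is a sum of independent variables of total size about $np^2$, and the second is only of order $np$.

No limit theorem is needed under the alternative, because of the following bound.

\begin{proposition}\label{prop:coupling}
Let $\Sigma$ be a diagonal covariance matrix, let $\theta=\theta(\Sigma)$, and take $X_i=\Sigma^{1/2}Z_i$. Then
\[
\frac{T_n}{\sigma_n}=W_n+\theta+R_n,\qquad\text{where}\quad
\|R_n\|_2\le C(1+\theta)\bigl(n^{-1/2}+p^{-1/2}\bigr).
\]
\end{proposition}

\subsection{Power of the test}\label{sec:power}

\begin{theorem}[Upper bound]\label{thm:upper}
Let $\alpha\in(0,1)$, and let $p\to\infty$ as $n\to\infty$. Then
\begin{equation}\label{eq:uniform}
\sup_\Sigma\,\bigl|\E_\Sigma\psi-\bigl[1-\Phi\bigl(z_{1-\alpha}-\theta(\Sigma)\bigr)\bigr]\bigr|\to0,
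\end{equation}
where the supremum is over all $p\times p$ covariance matrices. Consequently $\E_I\psi\to\alpha$, and for every $b>0$,
\[
\lim_{n\to\infty}\inf_{\Sigma\in\Theta(b)}\E_\Sigma\psi=1-\Phi\Bigl(z_{1-\alpha}-\frac{b^2}{2}\Bigr)>\alpha.
\]
If $b_n\to\infty$, then $\inf_{\Sigma\in\Theta(b_n)}\E_\Sigma\psi\to1$.
\end{theorem}

The error in Proposition~\ref{prop:coupling} is negligible compared with the larger of the noise $W_n$ and the signal $\theta$. For this reason one estimate serves for both near and distant alternatives. Uniform formulas of the type \eqref{eq:uniform} appear in \cite{HJS}, and we claim no novelty for their form.

\section{Discussion}\label{sec:disc}

Theorems~\ref{thm:lower} and~\ref{thm:upper} contain Theorems~1 and~4 of \cite{CM}. Together they show that $\sqrt{p/n}$ is the separation rate whenever $n,p\to\infty$. Cai and Ma point out in their Remark~1(b) that their lower bound argument breaks down for unbounded $p/n$. The obstacle is the rank one prior, which places the whole departure $b\sqrt{p/n}$ in one eigenvalue. The matrices $\Sigma_f$ spread it over many entries of size $b/\sqrt n$.

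As in \cite{CM}, the two bounds match in rate but not in constant. The secondary results of that paper are not reproved here. These are the Berry--Esseen bound, which our argument makes unnecessary for the main result, the comparison with the corrected likelihood ratio test, and the lower bound in spectral norm.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:lower}}

The matrix $\Sigma_f$ defined by \eqref{eq:prior} is positive definite, and its entries at $(l,f(l))$ and $(f(l),l)$ equal $\rho$ for each $l>m$. Hence
\[
\|\Sigma_f-I\|_F^2\ge2(p-m)\rho^2\ge b^2p/n,
\]
so $\Sigma_f\in\Theta(b)$. Let $P_0$ and $P_f$ be the laws of the sample under $I$ and $\Sigma_f$, and let $P_1$ be the average of the $m^{p-m}$ laws $P_f$.

Let $\xi_1,\dots,\xi_p\in\mathbb R^n$ be the columns of the $n\times p$ data matrix. Under $P_0$ they are independent with law $\gamma=N_n(0,I)$. Let $K(x,y)$ be the density, relative to $\gamma\otimes\gamma$, of $n$ independent standard normal pairs $(x_i,y_i)$ with correlation $\rho$. If $\Gamma$ is the $2\times2$ covariance matrix of one pair, then
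\begin{equation}\label{eq:K}
\int K^2\,\dd(\gamma\otimes\gamma)=\bigl[(\det\Gamma)^{-1}\det(2\Gamma^{-1}-I)^{-1/2}\bigr]^n=(1-\rho^2)^{-n},
\end{equation}
because the eigenvalues of $2\Gamma^{-1}-I$ are $(1-\rho)/(1+\rho)$ and its reciprocal.

By \eqref{eq:prior}, $\dd P_f/\dd P_0=\prod_{l>m}K(\xi_{f(l)},\xi_l)$. Averaging over $f$ gives
\[
\frac{\dd P_1}{\dd P_0}=\prod_{l>m}g_l,\qquad g_l=\frac1m\sum_{k\le m}K(\xi_k,\xi_l).
\]
Fix $k\le m<l$. Under $P_f$, if $k\ne f(l)$, then $\xi_k$ and $\xi_l$ are independent with law $\gamma$, so $K(\xi_k,\xi_l)$ has mean $1$. If $k=f(l)$, then the pair has density $K$, so the mean is \eqref{eq:K}. Thus $g_l-1$ has mean $[(1-\rho^2)^{-n}-1]/m$ under every $P_f$, and hence under $P_1$. Since $\log x\le x-1$,
\[
\mathrm{KL}(P_1\|P_0)=\sum_{l>m}\E_{P_1}\log g_l\le\frac{p-m}{m}\bigl[(1-b^2/n)^{-n}-1\bigr]\le\frac{2b^2}{1-b^2}.
\]
The last step uses $p-m\le2m$ and $(1-b^2/n)^n\ge1-b^2$.

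Pinsker's inequality \cite[Lemma 2.5]{Tsy} states that the total variation distance is at most $\sqrt{\mathrm{KL}/2}$. Therefore
\[
\inf_{\Sigma\in\Theta(b)}\E_\Sigma\phi\le\E_{P_1}\phi\le\E_I\phi+\frac{b}{\sqrt{1-b^2}}.
\]
For $b=(\beta-\alpha)/2$ we have $1-b^2\ge3/4$, which gives the second claim. \qed

\subsection{Proof of Proposition \ref{prop:null}}

We record the moments that this proof and the next one use. The matrix $Y_1$ is centered, and its entries have variance $2$ on the diagonal and $1$ off it. Also, for a fixed symmetric $A$ with eigenvalues $a_k$, the variable $\ip{Y_1}{A}$ has the law of $\sum_ka_k(e_k^2-1)$ with $e_k$ independent standard normal. Hence
\begin{equation}\label{eq:m1}
\E\|Y_1\|_F^2=\nu,\qquad\E\ip{Y_1}{A}^2=2\|A\|_F^2.
\end{equation}
If $L$ is a linear map on symmetric matrices, the variables $\ip{Y_i}{LY_j}$, $i<j$, are orthogonal. Indeed, given two distinct pairs, some index occurs in only one of them, and the product is linear in the corresponding centered matrix. So
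\begin{equation}\label{eq:m2}
\E\Bigl(\sum_{i<j\le k}\ip{Y_i}{LY_j}\Bigr)^2=k(k-1)\,\E\|LY_1\|_F^2,
\qquad\text{and in particular}\quad\E U_k^2=k(k-1)\nu.
\end{equation}

\emph{Integration by parts.} Write $W=W_n$, $Z=Z_n$, $s^2=n(n-1)\nu$, and
\[
Q=Y_1+\dots+Y_{n-1},\qquad D=\ip{Y_n}{Q}=Z'QZ-\tr Q.
\]
Then $W=(U_{n-1}+D)/s$. Let $c(t)=\E e^{\ii tW}$. Since $2U_n=\sum_i\ip{Y_i}{\sum_{j\ne i}Y_j}$, exchangeability gives $c'(t)=(\ii n/2s)\,\E[De^{\ii tW}]$. Conditionally on $Z_1,\dots,Z_{n-1}$, apply the Gaussian integration by parts formula
\[
\E[(Z'QZ-\tr Q)\,G(Z)]=\E[(QZ)'\nabla G(Z)]
\]
to $G=e^{\ii tW}$, whose gradient in $Z$ is $(2\ii t/s)\,G\,QZ$. This yields
\begin{equation}\label{eq:stein}
c'(t)=-t\,\E[Ve^{\ii tW}],\qquad V=\frac{|QZ|^2}{(n-1)\nu}.
\end{equation}

\emph{Replacing $V$ by $1$.} The conditional mean of $V$ given $Z_1,\dots,Z_{n-1}$ is $\bar V=\|Q\|_F^2/[(n-1)\nu]$. By \eqref{eq:key},
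\[
\bar V-1=\frac1{n-1}\sum_{i<n}\Bigl(\frac{\|Y_i\|_F^2}{\nu}-1\Bigr)+\frac{2U_{n-1}}{(n-1)\nu}.
\]
The summands are independent and centered. Their variance is at most $C$, because $\|Y_i\|_F^2\le|Z_i|^4+p$ and $\E|Z_i|^8\le105p^4$ by Jensen's inequality. With \eqref{eq:m2}, this gives
\begin{equation}\label{eq:Vbar}
\|\bar V-1\|_2\le C/\sqrt n+2/p.
\end{equation}
Next, $V-\bar V=\ip{Y_n}{Q^2}/[(n-1)\nu]$. From \eqref{eq:m1} and $\|Q^2\|_F\le\|Q\|_F^2$ we get
\[
\|V-\bar V\|_2\le\sqrt2\,\|\bar V\|_2\le C,\qquad\E D^2=2\,\E\|Q\|_F^2=2s^2/n.
\]
As $V-\bar V$ has conditional mean zero,
\begin{equation}\label{eq:V}
\bigl|\E[(V-\bar V)e^{\ii tW}]\bigr|
=\bigl|\E[(V-\bar V)(e^{\ii tW}-e^{\ii tU_{n-1}/s})]\bigr|
\le\frac{|t|}{s}\|V-\bar V\|_2\|D\|_2\le\frac{C|t|}{\sqrt n}.
\end{equation}

By \eqref{eq:stein}--\eqref{eq:V}, $c'(t)+tc(t)\to0$ uniformly on bounded intervals. Therefore
\[
e^{t^2/2}c(t)-1=\int_0^te^{u^2/2}\,[c'(u)+uc(u)]\,\dd u\to0
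\]
for each $t$, and L\'evy's continuity theorem finishes the proof. \qed

\subsection{Proof of Proposition \ref{prop:coupling}}

Let $\Delta=\Sigma-I=\operatorname{diag}(d_1,\dots,d_p)$ and $\delta=\|\Delta\|_F$. Substituting $X_iX_i'-I=\Delta+\Sigma^{1/2}Y_i\Sigma^{1/2}$ in \eqref{eq:test} gives $T_n=\delta^2+\sigma_nW_n+\sigma_nR_n$, with
\[
\sigma_nR_n=\frac2n\sum_i\ip{Y_i}{\Sigma\Delta}+\frac2{n(n-1)}\sum_{i<j}\ip{Y_i}{\Sigma Y_j\Sigma-Y_j}.
\]
We have $\|\Sigma\Delta\|_F\le\delta+\delta^2$. The $(k,l)$ entry of $\Sigma Y_1\Sigma-Y_1$ is that of $Y_1$ multiplied by $d_k+d_l+d_kd_l$. By the triangle inequality,
\[
\E\|\Sigma Y_1\Sigma-Y_1\|_F^2\le2\sum_{k,l}(d_k+d_l+d_kd_l)^2\le2\bigl(2\sqrt p\,\delta+\delta^2\bigr)^2.
\]
Applying \eqref{eq:m1} to the first sum in $\sigma_nR_n$ and \eqref{eq:m2} to the second, we obtain
\[
\sigma_n\|R_n\|_2\le C\Bigl(\frac{\delta+\delta^2}{\sqrt n}+\frac{\sqrt p\,\delta+\delta^2}{n}\Bigr).
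\]
Now $\delta^2/\sigma_n=\theta$, and $\delta/\sigma_n\le\sqrt{\theta n/p}$ because $\sigma_n\ge p/n$. Hence
\[
\|R_n\|_2\le C\bigl(\sqrt{\theta/p}+\sqrt{\theta/n}+\theta/\sqrt n\bigr),
\]
and the claim follows from $\sqrt\theta\le1+\theta$. \qed

\subsection{Proof of Theorem \ref{thm:upper}}

It suffices to show that the difference in \eqref{eq:uniform} tends to zero along every sequence $\Sigma_n$. The statistic $T_n$ is invariant under rotations, so we may take $\Sigma_n$ diagonal. Passing to subsequences, we may also assume that $\theta_n=\theta(\Sigma_n)$ has a limit $\theta\in[0,\infty]$. Now apply Propositions~\ref{prop:null} and~\ref{prop:coupling} and Slutsky's theorem. If $\theta<\infty$, then $T_n/\sigma_n\Rightarrow N(\theta,1)$. If $\theta=\infty$, then $T_n/(\sigma_n\theta_n)\to1$ in probability. In both cases $\E_{\Sigma_n}\psi\to1-\Phi(z_{1-\alpha}-\theta)$, where $\Phi(-\infty)=0$. This proves \eqref{eq:uniform}, and $\Sigma=I$ gives the level.

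The minimum of $\theta(\Sigma)$ over $\Theta(b)$ is $b^2p/(n\sigma_n)$, attained at $(1+b/\sqrt n)I$. So \eqref{eq:uniform} implies that, uniformly in $b>0$,
\[
\inf_{\Sigma\in\Theta(b)}\E_\Sigma\psi=1-\Phi\Bigl(z_{1-\alpha}-\frac{b^2p}{n\sigma_n}\Bigr)+o(1).
\]
Since $n\sigma_n/p\to2$, the two remaining claims follow. \qed

\end{document}
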